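\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,booktabs,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\un}{\underline}

\begin{document}

\title{\textbf{Solution to a conjecture of Rosa for all\\ sufficiently large triangular cacti}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangular cactus is a connected graph in which every block is a triangle.
We prove that, for all sufficiently large $t$, every triangular cactus with
$t$ blocks is graceful if $t\equiv0,1\pmod4$ and near graceful if
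$t\equiv2,3\pmod4$. No restriction is placed on the degrees. This confirms a
1988 conjecture of Rosa for all but finitely many cacti.
\end{abstract}

\section{Introduction}

Put $[m]=\{1,\ldots,m\}$. If the vertices of a graph carry integer labels,
the \emph{length} of an edge is the absolute difference of the labels at its
ends. A \emph{triangular cactus}, or simply a cactus, is a connected graph
whose blocks are all triangles. A cactus with $t$ triangles has $2t+1$
vertices and $3t$ edges.

\begin{definition}
A graph with $q$ edges is graceful if its vertices can be given distinct
labels from $\{0,\ldots,q\}$ so that the set of lengths is $[q]$. It is near
graceful if they can be given distinct labels from $\{0,\ldots,q+1\}$ so that
the set of lengths is $[q-1]\cup\{q+1\}$.
\end{definition}

Graceful labellings were introduced by Rosa \cite{Rosa67} as a tool for
decomposing complete graphs. For a cactus with $t$ triangles, the translates
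of either kind of labelling modulo $6t+1$ decompose $K_{6t+1}$ into copies of
the cactus, and their triangles form a cyclic Steiner triple system. The three
lengths of a triangle have an even sum. Hence a cactus can be graceful only if
$t\equiv0,1\pmod 4$, and near graceful only if $t\equiv2,3\pmod4$.

Rosa \cite{Rosa88} conjectured in 1988 that these conditions are sufficient.
Gallian's survey \cite{Gallian} describes the general case as hopelessly
difficult. We prove the conjecture for every large $t$.

\begin{theorem}\label{thm:main}
There is an integer $t^*$ such that every triangular cactus with $t\ge t^*$
triangles is graceful if $t\equiv0,1\pmod4$ and near graceful if
$t\equiv2,3\pmod4$. Consequently, it decomposes $K_{6t+1}$ cyclically.
\end{theorem}

Earlier results concern special shapes. For windmills, in which all triangles
share a vertex, the conjecture follows from the existence of Skolem and hooked
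Skolem sequences; see Bermond \cite{Bermond}. Moulton \cite{Moulton} proved it
for triangular snakes. Dyer, Payne, Shalaby and Wicks \cite{DPSW} treated
windmills with at most two pendant triangles, and Alkasasbeh, Dyer and Shalaby
\cite{ADS} allowed three. For the analogous problem on trees, approximate
results were obtained by Adamaszek, Allen, Grosu and Hladk\'y \cite{AAGH}, who
allow extra labels and bound the degrees, and by Letzter, Pokrovskiy and
Williams \cite{LPW}, who allow a small proportion of repeated lengths.

The proof has four parts. First, an explicit table gives a fractional
labelling of any family of small cacti. It loads all lengths equally and loads
every label by at most $53/54$ of that amount. Secondly, the longest edges are
placed on paths or stars by variants of Rosa's zigzag labelling \cite{Rosa67}.
The lengths that the zigzag misses are recovered through the third vertices of
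its triangles. Thirdly, we build an absorber from triangles with a vertex of
degree two, using a template of Montgomery \cite{Montgomery}. Finally, we round
the fractional labelling to a hypergraph matching and absorb the error.
Separating the vertices of large degree from a family of bounded pieces is an
idea used in \cite{LPW}. The scheme of finding a fractional packing of an
interval with exactly uniform load and then rounding it is used for arithmetic
progressions by Mao, Wang, Wei and Yang \cite{MWWY}.

Throughout, $m=3t$ and $\cD=[m]$ if $t\equiv0,1\pmod4$, while $m=3t+1$ and
$\cD=[m]\setminus\{m-1\}$ otherwise. Thus we seek distinct labels in $[0,m]$
with length set $\cD$, and $\cD$ has an even number of odd elements.
Asymptotic notation refers to $m\to\infty$. We omit roundings that do not
affect the argument.

\section{Auxiliary tools and fractional labellings}

We use two results from the literature, together with McDiarmid's bounded
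differences inequality \cite{McD}.

\begin{theorem}[Theorem~1.2 of \cite{EGJ}]\label{thm:EGJ}
Let $\theta\in(0,1)$, $r\ge2$ and $\varepsilon=\theta/(50r^2)$, and let
$\Delta$ be sufficiently large. Let $H$ be an $r$-uniform hypergraph with
degrees at most $\Delta$, codegrees at most $\Delta^{1-\theta}$ and at most
$\exp(\Delta^{\varepsilon^2})$ edges. Given at most
$\exp(\Delta^{\varepsilon^2})$ nonnegative functions $f$ on $E(H)$, each with
$f(E(H))\ge\Delta^{1+\theta}\max f$, there is a matching $M$ with
$f(M)=(1\pm\Delta^{-\varepsilon})f(E(H))/\Delta$ for all of them.
\end{theorem}

\begin{theorem}[Lemma~2.8 of \cite{Montgomery}]\label{thm:template}
For every large $h$ there is a bipartite graph of maximum degree at most $40$
with classes $V_0$ and $V_1\cup V_2$, where $|V_0|=3h$ and $|V_1|=|V_2|=2h$,
that has a perfect matching after any $h$ vertices of $V_2$ are deleted.
\end{theorem}

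In an edge-weighted hypergraph, the \emph{load} of a vertex or a pair is the
total weight of the edges containing it.

\begin{lemma}\label{lem:round}
Fix $k$ and $0<\gamma\le1/2$. Let $H$ have $O(m)$ vertices, edges of size at
most $k$, and nonnegative edge weights $w$ with vertex loads at most $1$ and
pair loads at most $m^{-\gamma}$. Given $m^{O(1)}$ sets
$\mathcal E\subseteq E(H)$, there is a matching $M$ with
$|M\cap\mathcal E|=w(\mathcal E)+o(m)$ uniformly for all of them.
\end{lemma}

\begin{proof}
We may assume $w(E(H))\ge4\sqrt m$. Put $\Delta=m^{k+1}$, replace each edge
$e$ by $\lfloor\Delta w(e)\rfloor$ copies, and pad the copies to size $k+1$
with private vertices. Apply Theorem~\ref{thm:EGJ} with $\theta=\gamma/(k+1)$
to the indicator of $E(H)$ and, for each $\mathcal E$, to the indicator of the
heavier of $\mathcal E$ and its complement.
\end{proof}

In a rooted cactus each triangle has a \emph{parent}, its vertex nearest the
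root, and two \emph{children}, which are siblings. A \emph{leaf} is a vertex
without children. At least half of the triangles contain a leaf, since at most
$t$ vertices are parents. A \emph{branch} at $v$ is a triangle with parent $v$
together with everything below its children. A \emph{piece} is a rooted cactus
whose root lies in just one triangle.

A rooted cactus with at least $x\ge1$ triangles contains a union of branches
at one vertex with between $x$ and $3x$ triangles. Indeed, at a deepest vertex
with at least $x$ triangles below it, every branch has fewer than $2x+1$
triangles. We call the removal of such a union \emph{peeling}.

\begin{lemma}\label{lem:pieces}
Let $\ell\ge2$. A rooted cactus with $t$ triangles contains a set of at most
$8t/\ell+1$ vertices, called hubs, and a family of pieces with at most
$\ell^3$ triangles each, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
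\item all but $5t/\ell$ triangles lie in pieces;
\item each piece is rooted at a hub, and its other vertices are not hubs, have
no hub as a child, and lie in no other piece;
\item a vertex that is not a hub has at most two hubs as children;
\item the hubs include the root, all vertices with more than $2\ell^2+2$
children, and all vertices with two branches of more than $\ell^2$ triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a triangle, and the branch it starts, heavy if that branch has more than
$\ell^2$ triangles, and light otherwise. The mass of a heavy triangle is one
plus the number of triangles in light branches at its children. A heavy
triangle is special if it contains the root, has mass above $\ell^2$, or has
at least two heavy successors. A heavy triangle without heavy successors has
mass above $\ell^2$, so at most $3t/\ell^2$ triangles are special.

Choose a class of depths modulo $\ell$ with total mass at most $t/\ell$, and
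call its non-special heavy triangles cut. Call the following triangles fixed:
each special triangle, its ancestors up to but excluding the nearest special
or cut one, and the heavy successor of each cut triangle. There are at most
$4t/\ell$ of them. The hubs are the root and the children of fixed triangles.

Delete the fixed triangles, the cut triangles, and the light branches at
children of cut triangles. What remains consists of light branches at hubs and
of chains of fewer than $\ell$ non-special heavy triangles, together with
their light branches. Each chain starts at a hub and ends just above a cut
triangle. Taking these as the pieces gives (i)--(iv).
\end{proof}

We now construct the fractional labelling on the real interval $[0,6]$. Let
$\mu$ be the probability measure whose densities on the six unit intervals
are $\frac1{12}(5,1,0,0,1,5)$.

\begin{proposition}\label{prop:frac}
Consider pieces with $\tau$ triangles in all. Mark every non-root vertex that
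has children. Mark also some leaves, at most half as many as there are pieces
containing a marked vertex. Then each piece has a random labelling
$v\mapsto X_v\in[0,6]$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item the root has label $0$, and every marked vertex has law $\mu$;
\item every non-root label and every length has a density that is at most $1$
and is constant on each unit interval;
\item the densities of all the lengths add up to $\tau/2$;
\item the densities of all the non-root labels add up to at most
$\frac{53}{54}\cdot\frac\tau2$.
\end{enumerate}
\end{proposition}

\begin{proof}
A triangle with $j$ marked children has kind $H_j$ if its parent is a root,
and kind $P_j$ otherwise. Let $h_j$ and $p_j$ count these kinds. Counting
marked vertices gives $p_1+2p_2+h_1+2h_2\le p_0+p_1+p_2+(h_1+h_2)/2$, that is,
\begin{equation}\label{eq:cone}
 p_0\ge p_2+\tfrac12h_1+\tfrac32h_2 .
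\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccll}
\toprule
Group&Kind&Weight&Labels&Lengths\\
\midrule
A&$P_1$&8&$\un r,\ \un{6-r},\ 3r$&46, 02, 26\\
 &$P_1$&2&$\un r,\ \un{6-r},\ 2+2r$&46, 23, 14\\
 &$P_1$&6&$\un r,\ \un{6-r},\ 3-2r$&46, 03, 34\\
 &$P_1$&4&$\un r,\ \un{6-r},\ 2+3r$&46, 24, 04\\
 &$P_1$&3&$\un{1+r},\ \un{2-r},\ 2+2r$&01, 12, 03\\
 &$P_1$&1&$\un{1+r},\ \un{2-r},\ 3+2r$&01, 23, 14\\
\midrule
B&$P_2$&6&$\un r,\ \un{6-r},\ \un{6-2r}$&46, 36, 01\\
 &$P_0$&3&$\un r,\ 3-r,\ 6-2r$&13, 36, 23\\
 &$P_0$&1&$\un r,\ 1+3r,\ 3+2r$&13, 34, 12\\
 &$P_0$&2&$\un{2-2r},\ 4-3r,\ 5-r$&12, 34, 13\\
\midrule
C&$H_0$&6&$0,\ 3r,\ 6-3r$&03, 36, 06\\
\midrule
D&$H_1$&5&$0,\ \un{5+r},\ 2-r$&56, 12, 35\\
 &$H_1$&4&$0,\ \un r,\ 2+2r$&01, 24, 23\\
 &$H_1$&1&$0,\ \un r,\ 5-r$&01, 45, 35\\
 &$H_1$&1&$0,\ \un{1+r},\ 6-r$&12, 56, 35\\
 &$H_1$&1&$0,\ \un{5-r},\ r$&45, 01, 35\\
\midrule
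E&$H_2$&8&$0,\ \un r,\ \un{6-r}$&01, 56, 46\\
 &$H_2$&4&$0,\ \un{2r},\ \un{6-2r}$&02, 46, 26\\
 &$P_0$&8&$\un r,\ 2+3r,\ 4+2r$&24, 45, 12\\
 &$P_0$&4&$\un r,\ 3r,\ 3+2r$&02, 34, 23\\
 &$P_0$&6&$\un{2-2r},\ 5-3r,\ 5-r$&23, 34, 02\\
\bottomrule
\end{tabular}
\caption{Here $r$ is uniform on $[0,1]$, and $ij$ denotes a length uniform on $[i,j]$.}
\label{tab}
\end{table}

Each row of Table~\ref{tab} describes a random labelled triangle. The
underlined entries go to the marked vertices in uniformly random order. In
kind $P_j$ the parent is one of these vertices, and the whole triangle is
reflected by $x\mapsto6-x$ with probability $1/2$. Within each group and kind,
the weighted average law of an underlined entry is $\mu$. Adding the rows with
their weights gives the following densities.
\[
\begin{array}{cccl}
\text{Group}&\text{Weight}&\text{Lengths}&\text{Labels of children}\\[2pt]
\mathrm A&24&12&(34/3,\ 23/4,\ 83/12,\ 83/12,\ 23/4,\ 34/3)\\
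\mathrm B&12&6&(23/4,\ 7/2,\ 11/4,\ 11/4,\ 7/2,\ 23/4)\\
\mathrm C&6&3&(2,\ 2,\ 2,\ 2,\ 2,\ 2)\\
\mathrm D&12&6&(6,\ 6,\ 2,\ 2,\ 2,\ 6)\\
\mathrm E&30&15&(38/3,\ 11,\ 19/3,\ 19/3,\ 11,\ 38/3)
\end{array}
\]

Give each kind other than $P_0$ the law defined by its rows. For $P_0$, mix
the $P_0$ rows of B, the $P_0$ rows of E, and the rows of A in the proportions
$p_2:\frac32h_2:(p_0-p_2-\frac32h_2)$. In the last case a random underlined
entry goes to the parent. Label each piece from the root down, drawing the
children of each triangle from its law conditioned on the parent's label. All
marked marginals are $\mu$, so every triangle has the law of its kind. This
gives (i) and (ii).

The total measure is a nonnegative combination of the five groups, which gives
(iii). In A, B, C and E the ratio of label density to length density is at
most $23/24$. By \eqref{eq:cone}, group D is accompanied by at least half its
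weight of A, and for this combination the ratio is at most
$(6+17/6)/9=53/54$.
\end{proof}

\section{Reserved sets and the longest edges}\label{sec:setup}

Suppose that Theorem~\ref{thm:main} fails, and take a sequence of
counterexamples $G$ with $m\to\infty$. We pass to subsequences freely. Put
$\sigma=1/200$. Choose a small constant $\delta_0$, then $\zeta\ll\delta_0$,
and then $\kappa,1/L\ll\zeta$, with $L$ an integer. Here $x\ll y$ means that
$x$ is sufficiently small in terms of $y$. Further parameters
$\delta,\eta,\ell$ are introduced below. When one of these parameters is
displayed inside $O(\cdot)$, the implied constant is absolute.

We divide the triangles of $G$ into four parts $G_0,\ldots,G_3$, of sizes
$t_0,\ldots,t_3$, with
\[
 \kappa m\le t_1\le3\kappa m,\qquad
 \delta_0m/2\le t_2\le3\delta_0m,\qquad
 \zeta m\le t_3\le3\zeta m.
\]
The part $G_1$ will carry the longest edges and $G_3$ the absorber. The part
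$G_2$ will consume the reserved lengths that these two leave unused.

Suppose first that some vertex $\rho$ has degree $\Omega(m)$, and root $G$
there. Then $\Omega(m)$ branches at $\rho$ are copies of one fixed piece $F$,
and we take $\delta_0$ small compared with their proportion. Let $G_1$ and
$G_3$ be unions of such branches, with roots $\rho_1=\rho_3=\rho$.
\begin{itemize}[nosep]
\item \emph{Case 1: $F$ is a triangle.} Let $G_2$ be a further union of these
branches.
\item \emph{Case 2: $F$ is larger.} Fix a triangle of $F$ with two leaves. Let
$G_2$ consist of its copies in $t_2$ further branches, which we call
\emph{truncated} once these triangles are removed.
\item \emph{Case 3: the maximum degree is $o(m)$.} Peel off a subcactus with
between $\delta_0m$ and $3\delta_0m$ triangles, attached at a vertex $\rho$,
and root $G$ at $\rho$. From this subcactus peel $G_1$ and then $G_3$, with
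roots $\rho_1$ and $\rho_3$. Its remainder is $G_2$.
\end{itemize}
In every case the rest of $G$ is a cactus $G_0$ rooted at $\rho$.

In Case~3, take a maximal family of disjoint descending paths with $L+2$
vertices in $G_1$. If it has $\Omega(m)$ members, we are in the \emph{path
case}, and we put $\Sigma=\emptyset$. Otherwise its vertex set, together with
$\rho_1$, is a set $N_0$ of size $o(m)$. Obtain $N_{i+1}$ from $N_i$ by adding
all children. By maximality, $N_{L+2}=V(G_1)$, so for some $i$ we have
$|N_i|=o(m)$ and $|N_{i+1}|=\Omega(m)$. Let $\Sigma$ consist of $N_i$ and its
ancestors in $G_1$. It is a disjoint union of at most $|N_i|$ descending
paths, whence $|\Sigma|\le(L+2)(|N_0|+|N_i|)=o(m)$. Therefore $\Omega(m)$
triangles of $G_1$ are \emph{hanging}: they have their parent, but neither
child, in $\Sigma$. This is the \emph{star case}. Cases~1 and~2 also count as
star cases, with $\Sigma=\{\rho\}$.

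Choose an even integer $K=\Theta(m)$ that is at most $t_1/1000$ and at most
half the number of paths, or of hanging triangles, respectively. Put $A=K/2$
in the path case, $A=0$ in Cases~1 and~2, and $A=\lceil K/L\rceil$ otherwise.
Let
\[
 n=m-K,\qquad \lambda=n/6,\qquad \delta=1-3t_0/n\in[\delta_0,10\delta_0].
\]
Outside $G_1$ we shall use only labels in $[A,A+n]$. Choose a constant
$\eta\ll\min\{1/L,\liminf K/m\}$ with $1/\eta$ an integer, and then a
sufficiently large constant $\ell$. Apply Lemma~\ref{lem:pieces} to $G_0$ and
Proposition~\ref{prop:frac} to the resulting pieces. The marked leaves are the
parents of the triangles of $G_2$ in Case~2, and there are none otherwise.
This is allowed, because the truncated branches are pieces and more than $t_2$
copies of $F$ remain intact in $G_0$.

\medskip\noindent\textbf{Initial labels.}
Let $U$ consist of $\rho$, the vertices of degree above $m^{0.99}$ in $G_0$,
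and the vertices of $G_0$ with two branches each having such a vertex below
its root. Then $|U|=O(m^{0.01})$, all vertices of $U$ are hubs, and a vertex
outside $U$ has at most two children in $U$.

List $U$ from the root down, then $\rho_1,\rho_3$, and then $\Sigma$ from the
root down, omitting repetitions. Each vertex has at most two earlier
neighbours. We can therefore greedily assign distinct nonnegative multiples
$\psi(v)$ of $L$, with distinct differences on edges, such that $\psi(\rho)=0$
and the $j$th value is $O(Lj)$. Give $v$ the label $A+\psi(v)$.

One change is made in the star case of Case~3. Let the weight of
$v\in\Sigma\setminus\{\rho_1\}$ be the number of triangles hanging at $v$, and
let $W(x)$ be the total weight of those $v$ with $\psi(v)<x$. Choose an integer
$x^*\in[0,1+\max\psi]$ minimizing $W(x)-Lx$. Then $W(x^*)\le Lx^*=o(m)$. The
vertices of positive weight with $\psi(v)\ge x^*$ are called \emph{centres}
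and receive the labels $\psi(v)-x^*$ instead. Their total weight exceeds $K$.
By minimality, their labels are $0=a_1<a_2<\cdots$, the first has weight at
least $L$, and
\begin{equation}\label{eq:centres}
 \text{the centres with labels below $a_j$ have total weight at least $La_j$.}
\end{equation}
An edge from a non-centre $u$ to a centre $v$ now has length
$A+x^*+\psi(u)-\psi(v)=A+o(m)$, so all lengths remain distinct. In Cases~1
and~2 the only centre is $\rho$, with label $0$.

From now on, every extension of the labelling is understood to keep the labels
distinct and the lengths distinct.

\medskip\noindent\textbf{Random sets.}
The \emph{site} of a length $d$ is $d$, and the site of a label $x$ is $x-A$.
Cut the integers into \emph{segments} of $\beta=\lceil m^{0.1}\rceil$
consecutive sites. Suppose that a segment starts in $[j\lambda,(j+1)\lambda)$,
where $0\le j\le5$, and let $h\in U$. Let $q_h$ be $1/\lambda$ times the sum,
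over the children $v$ of $h$ in pieces, of the density of $X_v$ on $(j,j+1)$.
Replace $q_h$ by $0$ if it is below $m^{-0.02}$. For other segments put
$q_h=0$.

Independently give each segment a type: $h$ with probability $q_h$ for each
$h\in U$, the types $\mathsf R,\mathsf S,\mathsf S'$ with probabilities
$\delta,\sigma,\sigma$, and $\mathsf O$ otherwise. This is possible since
$\sum q_h\le53/54<1-\delta-2\sigma$. Each segment also tosses two independent
coins with success probability $\zeta$. Lengths and labels inherit these data
from their sites. Define the following sets.
\begin{itemize}[nosep]
\item $R$ is the set of lengths in $[n]$ of type $\mathsf R$.
\item $S$ is the set of labels of type $\mathsf R$ or $\mathsf S$, and $S'$ is
the set of labels of type $\mathsf S'$.
\item $Z$ consists of all lengths up to $m^{2/3}$, and the elements of $R$ up
to $0.7m$ whose first coin succeeds.
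\item $S_0$ consists of all labels up to $m^{2/3}$, and the elements of $S$ up
to $0.7m$ whose second coin succeeds.
\end{itemize}
Delete the initial labels and lengths from these sets, and put
$R_1=R\setminus Z$ and $S_1=S\setminus S_0$.

Consider at most $1000$ nonconstant integer affine forms in a variable $s$,
with slopes at most $10^{42}$ and constant terms at most $10m$ in absolute
value. Prescribe permitted types and coin outcomes at their values, and count
the $s$ in an interval $I\subseteq[-m,m]$ that obey the prescription. One
segment affects the count by $O(\beta)$. By McDiarmid's inequality and a union
bound, with high probability
\begin{equation}\label{eq:counts}
 \text{every such count is within $m^{0.6}$ of its mean.}
\end{equation}

Suppose that such forms describe new labels and lengths, and that
$|I|=\Omega(m)$. A segment of type $\mathsf R$ serves $R$ and $S$ at once, so
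\eqref{eq:counts} gives two \emph{greedy rules}.
\begin{itemize}[nosep,leftmargin=3em]
\item[(G1)] If the lengths lie in $[n]$ and the labels in $[0,m]$, then at
least $c_1|I|$ values of $s$ put them in $R_1$ and $S_1$, where
$c_1=c_1(\delta_0)>0$.
\item[(G0)] If moreover they are all at most $0.7m$, then at least $c_0|I|$
values put them in $Z$ and $S_0$, where $c_0=c_0(\delta_0,\zeta)>0$.
\end{itemize}
A forbidden label or length excludes at most $1000$ values of $s$, and two
different forms agree at most once. Hence a step is possible whenever the
number of forbidden values is much smaller than $c_1|I|$ or $c_0|I|$. When a
length is an absolute value, we first split $I$ to make it affine.

\begin{lemma}\label{lem:corner}
With high probability the following holds. The labelling extends to part of
$G_1$ so that every length in $\cD\setminus[n]$ is used. Afterwards, given any
set of at most $K/L$ unused lengths in $(0.3m,n]\setminus Z$, it extends
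further in $G_1$ to use these as well. All other new lengths lie in $Z$, and
all new labels lie in $S_0$ or outside $[A,A+n]$. In the end at most $2K$
vertices of $G_1$ are labelled, and each unlabelled one has at most one
labelled child.
\end{lemma}

\begin{proof}
We build a \emph{spine} of edges with labels $a$ and $m-b$, where $b<K-A$. The
\emph{deficiency} of such an edge is $e=a+b$. A \emph{gap} is an integer
$D\in[0,K-1]$ with $m-D\in\cD$ that is not the deficiency of a spine edge. Let
$g(D)$ count the gaps up to $D$. We \emph{patch} a number $D$ by choosing a
spine edge with $e<D$ and giving the third vertex of its triangle the label
$D-b$. This creates the lengths $m-D$ and $D-e$.

In the star case, go through the centres in increasing order. Give one child
of each hanging triangle the next label $m-b$, for $b=0,1,\ldots,K-A-1$. Omit
$b=1$ if $m-1\notin\cD$. There are $a_j$ gaps before the first edge at the
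$j$th centre, and those created on passing to this centre are at least $La_j$
by \eqref{eq:centres}. At most $A$ gaps follow the last edge. Thus
$g(D)=O(D/L)$.

In the path case, omit the top two vertices of each path and concatenate the
paths. Label the resulting sequence alternately from the left and the right,
starting with $0,m$. On the right $b$ increases by one each time. On the left
$a$ increases to the next unused label, and $a=1$ is omitted if
$m-1\notin\cD$. Stop before $a$ reaches $A$. Consecutive vertices of the same
path form spine edges. Each gap $D\le1.05A$ is patched as soon as it is passed,
using the first available spine edge with $e\in[0.2D,0.3D]$ and $D-e\in Z$.

We show by induction that these patches exist and that $g(D)\le5D/L$ while the
process runs. There is no gap below $L-1$, and $0\le a-b\le g(a+b)+2$
throughout. Hence $a\le0.51D$ when a gap $D$ is passed, and the label of its
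patch lies in $[0.85D,0.91D]$. This label is ahead of $a$ and below $A$.
Changes of path cause at most $2D/L$ gaps up to $D$. Every other such gap comes
from jumping over a label at most $0.51D$, which was used to patch a gap at
most $0.6D$. So $g(D)\le2D/L+g(0.6D)\le5D/L$. By \eqref{eq:counts}, at least
$\delta\zeta D/30$ integers $e\in[0.2D,0.3D]$ have $D-e\in Z$. Only $O(D/L)$ of
them are gaps or need a used triangle, label or length. This completes the
induction. When the process stops, $a+b=K-O(K/L)$, so again $g(D)=O(D/L)$ for
all $D$.

In both cases it remains to patch, in increasing order, the other gaps and
then the numbers $D=m-x$ for the given lengths $x$. All of these are at most
$0.7m$. Put $D'=\min\{D,K\}$ and use spine edges with $e\le D'/50$. In the path
case the new label is then at least $A$. At least $\delta\zeta D'/200$ of these
edges have $D-e\in Z$.

The spine depends only on which segments have type $\mathsf R$ and on the
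first coins. Given this information, the segments independently qualify for
$S_0$ with probability at least $\sigma\zeta$. Each value of $b$ occurs at most
twice. So with high probability, for every relevant $D$, at least
$\sigma\delta\zeta^2D'/400$ of these edges also have $D-b\in S_0$. For
$D\le m^{2/3}$ no randomness is needed, and for larger $D$ we use McDiarmid's
inequality. The deletion of initial values costs only $O(D'/L)$ edges, since
these values are multiples of $L$ or are among $o(m)$ numbers near $A$.
Earlier patches also exclude only $O(D'/L)$ edges, so a patch is available.

Finally, a third vertex has no labelled neighbour outside its triangle, and an
unlabelled vertex has at most one labelled child. In the star case this holds
because $\Sigma$ is closed under taking ancestors. In the path case, a third
vertex can belong to another path only as its top vertex. The only unlabelled
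vertices with a labelled child are the second vertices of paths.
\end{proof}

We make the first extension of Lemma~\ref{lem:corner} now and keep the second
for later. Next, label the hubs outside $U$ from the root down by (G1), with
labels in $[A+\eta m/2,A+\eta m]$. There are $O(m/\ell)$ of them, each with at
most four labelled neighbours. We also keep the labels of those with degree
above $\sqrt m$ more than $m^{0.2}$ apart, which forbids only $O(m^{0.7})$
values. It follows that
\begin{equation}\label{eq:spread}
 \text{any $5\beta$ consecutive labels carry the roots of only $O(m^{0.99})$ pieces rooted outside $U$.}
\end{equation}

\section{An absorber and a packing of Schur triples}

Put $k_1=\lfloor t_1/4\rfloor$ and $k_0=3t_1-K-k_1$. A subset of $Z$ is
\emph{admissible} if it has $k_0$ even and $k_1$ odd elements.

\begin{lemma}\label{lem:absorber}
The labelling extends to all of $G_3$ except for a set $E$ of leaves in
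distinct triangles, and there is a set $Y\supseteq Z$ of lengths with the
following property. For every admissible $Z'$, the leaves in $E$ can be given
distinct reserved labels so that their edges have exactly the lengths
$Y\setminus Z'$. The new lengths and $Y\setminus Z$ are disjoint sets of
previously unused elements of $R_1$. The new labels and the reserved labels
are disjoint sets of $O(\zeta m)$ previously unused elements of
$S_1\cap[A,0.9m]$.
\end{lemma}

\begin{proof}
Consider the triangles of $G_3$ that contain a leaf. In each, choose one leaf
and call the other child $v$. At most $t_3/20$ vertices have more than $40$
children, so for at least $0.4t_3$ of these triangles neither $v$ nor any child
of $v$ is such a vertex. Keep the most popular depth class modulo $3$, and
discard the boundedly many triangles that have $\rho_1$ as a child or
grandchild. At least $t_3/8$ triangles remain; call them \emph{ears}.

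For each ear, postpone the leaf, $v$ and the children of $v$. These sets are
disjoint and contain no parent of an ear. Label the other vertices from the
root down in $[0.05m,0.1m]$ by (G1). If an ear has parent label $u$, giving $v$
the label $u+d$ fixes its \emph{base} $d$. The ear can then take a pair of
lengths $x,x+d$ by giving its leaf the label $u+x+d$.

Let $z_1,\ldots,z_j\le0.7m$ be distinct lengths of the same parity, where
$j\le40$. We construct a gadget that uses a fixed set of private lengths and
any one of the $z_i$. Fix $w_0=0.75m+O(1)$ of the same parity. For a parameter
$1\le s\le10^{-43}m$, put
\[
 y_i=z_i+2s,\qquad x_i=w_0+2\cdot10^is,\qquad w=w_0+2\cdot10^{41}s .
\]
Form the tree with edges $y_ix_i$ and $x_iw$. The private lengths are its
vertices and the midpoints of its edges. One ear has base $2s$ and can take any
pair $z_i,y_i$. For every tree edge $xx'$, another ear has base $|x-x'|/2$ and
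can take the midpoint together with either end. To use $z_i$, let the first ear
take $z_i,y_i$, and let each tree edge take its end farther from $y_i$.

The bases and private lengths are distinct affine forms in $s$. Their slopes
are distinct, except that $2s$ and the $y_i$ all have slope $2$. Every label
needed has the form $u+f$, where $f$ is a length then used by that ear, and
label forms of slope $2$ occur only in the first ear. So labels needed
simultaneously are distinct forms. By (G1), we can choose $s$ so that all these
lengths and labels are new and lie in $R_1$ and $S_1$, and so that distinct
forms take distinct values. We reserve all possible labels of the leaves.

For $\pi\in\{0,1\}$, let $Z_\pi$ be the elements of $Z$ of parity $\pi$. Apply
Theorem~\ref{thm:template} with $h=|Z_\pi|-k_\pi$, which exceeds $k_\pi$ since
$\kappa\ll\zeta$. Delete $h-k_\pi$ vertices of $V_2$ and identify the others
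with $Z_\pi$. Identify $V_1$ with unused elements of $R_1\cap[1,0.7m]$ of
parity $\pi$. For each vertex of $V_0$, build a gadget on its neighbourhood.
This needs at most $243|Z|\le t_3/8$ ears in all, and only $O(\zeta m)$ values
are ever forbidden.

Let $E$ be the set of chosen leaves of the ears used. Let $Y$ consist of $Z$,
the two sets $V_1$ and all private lengths. The perfect matchings of
Theorem~\ref{thm:template} tell each gadget which length to use. The postponed
vertices outside $E$ that are still unlabelled have degree at most $42$, and
we label them in $[0.05m,0.1m]$ by (G1).
\end{proof}

In particular, $|Y|=2|E|+k_0+k_1$. Let $R^*$ be the set of unused elements of
$R\setminus Y$. Since $|R|=\delta n+o(m)=3(t_1+t_2+t_3)-K+o(m)$, we have
\begin{equation}\label{eq:Rstar}
 |R^*|=3t_2+O(\eta m),\qquad |R\setminus R^*|=O(\zeta m).
\end{equation}
A \emph{Schur triple} is a set $\{a,b,c\}$ of positive integers with $a<b$ and
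$a+b=c$. These are the lengths of the triangle labelled $x,x+a,x+c$.

\begin{lemma}\label{lem:schur}
Let $R'\subseteq R^*$ satisfy $|R\setminus R'|=O(\zeta m)$. Then all but $o(m)$
elements of $R'$ can be partitioned into Schur triples. Moreover, for all
intervals $I,I'\subseteq[n]$, the number of triples with $a\in I$ and $c\in I'$
is at most
\begin{equation}\label{eq:rect}
 1.001\sum_{a\in I,\ c\in I',\ 2a<c}\frac{2\delta c}{n^2}+o(m).
\end{equation}
\end{lemma}

\begin{proof}
Give each Schur triple in $R'$ the weight $2c/(\delta n)^2$. A pair lies in at
most two triples. By \eqref{eq:counts} and partial summation, the load of
$x\in R'$ is
\[
 \frac x2\cdot\frac{2x}{n^2}+\sum_{c=x+1}^n\frac{2c}{n^2}+O(\zeta/\delta^2)
 =1+O(\zeta/\delta^2).
\]
To correct the error, we show that every $f:R'\to\mathbb R$ satisfies
\begin{equation}\label{eq:dual}
 \sum_{x\in R'}|f(x)|\le\frac Cn\sum_T|f(T)|,\qquad C=C(\delta_0).
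\end{equation}
Here $T$ runs over the triples in $R'$ with $c\ge n/10$, and
$f(T)=\sum_{x\in T}f(x)$.

If $x\equiv p\pmod2$, put $d=|x-p|/2$ and $e=(x+p)/2$. Apart from degenerate
cases, $\{d,e,x\}$ and $\{d,e,p\}$ are Schur triples, and their $f$-values
differ by $f(x)-f(p)$. Take $p,q\in[0.3n,0.4n]$ with the parity of $x$. Using
also $\{p,q,p+q\}$, we write $2f(x)+f(p+q)$ as a signed sum of five values
$f(T)$. If $x$ is even, comparing $x$ with $p+q$ writes $3f(x)$ as a signed sum
of seven.

By two applications of \eqref{eq:counts}, for each $x$ there are at least
$c'n^2$ pairs $(p,q)$ for which all these triples are nondegenerate and lie in
$R'$, where $c'=c'(\delta_0)>0$. A given triple occurs for $O(n)$ choices of
$(x,p,q)$, and a given value of $p+q$ for $O(n^2)$ choices. Summing first over
even $x$ and then over odd $x$ proves \eqref{eq:dual}.

By linear programming duality, \eqref{eq:dual} means that any function on $R'$
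bounded by $\gamma$ in absolute value is the load of signed weights on these
triples, each at most $C\gamma/n$ in absolute value. As $\zeta\ll\delta_0$, we
can make every load exactly $1$ while changing each weight by a factor
$1\pm0.001$. The pair loads are $O(1/m)$. Lemma~\ref{lem:round} and
\eqref{eq:counts} now give both assertions.
\end{proof}

\begin{lemma}\label{lem:G2}
In Cases~1 and~3, the labelling extends to all but $O(\eta m)$ triangles of
$G_2$ and uses all but $O(\eta m)$ elements of $R^*$. The new labels lie in
$S_1\cup S'$ and are not reserved. The new lengths lie in $R^*$, except for
$o(m)$ lengths in $[n]\setminus(R\cup Z)$. Each unlabelled vertex of $G_2$ has
at most two labelled children.
\end{lemma}

\begin{proof}
In Case~1 we have $A=0$ and $\rho$ has label $0$. Call $d\in R^*$ spoiled
unless the \emph{label} $d$ is an unused, unreserved element of $S_1$. Labels
of type $\mathsf R$ were put in $S$, so only $O(\zeta m)$ lengths are spoiled,
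and all are at most $0.9m$. Greedily give each spoiled $d$ a triangle labelled
$0,y,y+d$, where $y\le0.05m$ and $y,y+d\in R^*$ are unspoiled and unused. This
is possible by \eqref{eq:counts}. Apply Lemma~\ref{lem:schur} to the rest of
$R^*$, and label further triangles $0,a,c$ until the triples or the triangles
run out. The result follows from \eqref{eq:Rstar}.

In Case~3, apply Lemma~\ref{lem:schur} to $R^*$. Let $\omega\to\infty$ so
slowly that $\omega$ times the maximum degree is $o(m)$. Peel $G_2$ repeatedly
with $x=m/\omega$. Delete all triangles of $G_2$ that contain the root of a
peeled part, one of $\rho,\rho_1,\rho_3$, or a parent of $\rho_1$ or $\rho_3$.
This deletes $o(m)$ triangles and leaves $o(m)$ components, each of size
$o(m)$. We label the unlabelled components in order of the depth of their
roots. When a component is reached, only its root has labelled neighbours, and
it has at most four.

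For $s=\eta m,2\eta m,4\eta m,\ldots$ in turn, let $\cT_s$ be the current set
of unused triples with $s\le n-c<2s$. We claim that the next component can be
labelled from $\cT_s$ whenever $|\cT_s|\ge\eta^2m$. So far only $O(\delta s)$
labels of $S'$ have been used. By \eqref{eq:counts}, each triple of $\cT_s$ has
at least $\sigma^3s/2$ placements $\{x,x+a,x+c\}$ on unused labels of $S'$ with
$x\in[A,A+s]$. In the hypergraph of all these placements, repeatedly delete
labels of degree below $\sigma^3\eta^3m/5$. At least half of the placements
survive, so at least $\sigma^3s/4$ labels of $[A,A+s]$ survive.

Only $O(\delta s)+o(m)$ of these labels would give the root a length in
$R\cup Z$ or a repeated length. Give the root another one, and extend down the
component along surviving placements. At each step $\Omega(m)$ placements
contain the parent's label, and each used label or triple excludes $O(1)$ of
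them. The component has size $o(m)$, so the claim follows.

At the end either all components are labelled, or at most
$\eta m+O(\eta^2m\log(1/\eta))$ triples are unused. In both cases
\eqref{eq:Rstar} finishes the proof.
\end{proof}

\section{Random choice of labels and the proof of the theorem}

We now round Proposition~\ref{prop:frac}. The label of a child of a hub
determines the length of the edge between them, and for a hub of very large
degree this would produce a large pair load. The types $h\in U$ were
introduced to remove this difficulty.

\begin{lemma}\label{lem:bulk}
With high probability, however the preceding choices were made, the labelling
extends to a family of whole pieces containing all but $O(\eta m)$ triangles of
$G_0$. It uses no reserved label, no label of $S_0$ and no length of $R\cup Z$
on these pieces. In Case~2 it also extends to all but $O(\eta m)$ triangles of
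$G_2$, with lengths in $R^*$ and new labels in $S'\setminus S_0$.
\end{lemma}

\begin{proof}
\emph{Preparation in Case~2.} Apply Lemma~\ref{lem:schur} to $R^*$, and put
$s=(n-c)/\lambda$ for each triple. Discard the triples with $s<\eta$. After
discarding $O(\eta m)$ more, assign the remaining family $\cT$ injectively to
the truncated branches. By \eqref{eq:rect}, a uniformly chosen member of $\cT$
has the following properties, up to an error $o(1)$ on each rectangle. The pair
$(a/\lambda,s)$ has density bounded by an absolute constant, and $s$ has
density at most $0.51(1-s/6)^2$. In particular, $\Prob(s\le2)<0.72$.

Let $\bar\mu$ have density $5/6$ on $[0,1]$ and $1/6$ on $[1,2]$. We define
probability measures $\nu_T$, for $T\in\cT$, whose average is $\bar\mu$. If
$s\le1$, let $\nu_T$ be uniform on the union of the intervals of the grid
$\eta^2\mathbb Z$ that lie in $[0.7s,0.9s]$. These triples contribute density
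at most $0.51\cdot5.1\log(9/7)+o(1)<0.7$ to the average. If $1<s\le2$, let
$\nu_T$ be the normalized remainder of $\bar\mu$ on $[0,1]$; there is room
since $0.72<5/6$. If $s>2$, let $\nu_T$ be the normalization of what is then
left of $\bar\mu$. In the last two cases the density is at most $7$. Each
$\nu_T$ is supported on $[0,s]$ and has constant density on grid intervals.

In the piece assigned to $T$, draw the label $X_u$ of the marked leaf from
$\nu_T$, and attach two \emph{extra leaves} at $X_u+a/\lambda$ and
$X_u+c/\lambda$. Reflect these three labels with probability $1/2$. Draw the
rest of the piece from its original law conditioned on $X_u$. The truncated
branches are isomorphic, so the total densities in Proposition~\ref{prop:frac}
are unchanged.

Averaged over $\cT$, each extra leaf has density bounded by an absolute
constant. For the first leaf this follows from the bound on the density of
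$(a/\lambda,s)$. For the second it is clear when $s>1$. When $s\le1$, its
distance from the end of $[0,6]$ lies in $[0.1s,0.3s]$ and has density at most
$5.1/s$, which contributes at most $3\log3$.

\medskip\emph{The hypergraph.} In all cases, put $N=\lceil m^{0.9}\rceil$. Give
each non-root vertex of a piece the label $A+\lfloor\lambda X_v\rfloor+\xi_v$,
where the $\xi_v$ are independent and uniform on $[N]$. Extra leaves are placed
at distances exactly $a$ and $c$ from their parent. Each label or length in a
piece takes any given value with probability $O(1/m)$.

An outcome has the following \emph{demands}. If the root is $h\in U$, the two
lengths at $h$ demand type $h$, and the labels of the two children of $h$ make
no demand. Every other length of the piece demands one of the types
$\mathsf S,\mathsf S',\mathsf O$. Every other non-root label demands type
$\mathsf O$, and extra leaves demand type $\mathsf S'$. Retain an outcome only
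if the following hold.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item In the real labelling, all non-root labels and all lengths of the piece
are at least $10N/\lambda$ from every integer, as are the extra leaves. The
children of the root are at least $10\eta$ from every integer.
\item If the root is $h\in U$, then each child of $h$ has its site in the same
segment as its edge to $h$, and $q_h>0$ there.
\item The sites of the demands lie in distinct segments.
\end{enumerate}
The expected number of triangles in discarded outcomes is $O(\eta m)$. Indeed,
the second part of (a) fails with probability $O(\eta)$, on average in the case
of truncated branches. The event $q_h=0$ costs $O(|U|m^{0.98})$ pieces, and all
other failures have probability $o(1)$.

For a demand made by a label or length $y$, let $\chi_y$ be the indicator that
it is met, divided by the probability that it is met. A retained outcome
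$\omega$ defines an edge consisting of its piece and its demanding labels and
lengths. Its weight is $\Prob(\omega)\prod_y\chi_y$, and equal edges are
merged. The product is $O(m^{0.04})$, and it is $O(1)$ if the root is not in
$U$.

\medskip\emph{Loads.} Let $w_i(y)$ be the load that piece $i$ puts on $y$, and
let $\bar w_i(y)=\sum_{\omega\ni y}\Prob(\omega)\chi_y$, summed over its
retained outcomes. Every hub has its site in $[0,\eta m]$. So by (a), passing
to integer labels moves no demand out of its interval
$(j\lambda,(j+1)\lambda)$. Up to a factor $1+o(1)$, the expected number of
demands on a given length is at most $q_h$ for type $h$, and at most
$1-\delta-\sum q_h$ for the other types together. On a given label it is at
most $53/54-\sum q_h$ for type $\mathsf O$, and $O(\delta)<\sigma$ for type
$\mathsf S'$. These bounds follow from Proposition~\ref{prop:frac}, the
identity $t_0/(2\lambda)=1-\delta$, and the preparation above. Hence
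\begin{equation}\label{eq:target}
 \sum_i\bar w_i(y)\le1+o(1).
\end{equation}

The root labels and the measures $\nu_T$ depend on the random types. However,
the law of a piece is a mixture of laws from a fixed family of polynomial size.
A member is specified by the piece, its root label and, where relevant, a
triple and a grid interval. We prove the next estimates for all members of this
family by a union bound; they then hold for mixtures by linearity.

One segment changes the total weight of a piece by $O(m^{0.04}\beta/m)$. By
McDiarmid's inequality, this total is within $o(1)$ of the probability of
retention. Next put
\[
 Q_{ij}=\sum_y\bigl(w_i(y)-\bar w_i(y)\bigr)\bigl(w_j(y)-\bar w_j(y)\bigr).
\]
One segment changes $Q_{ij}$ by $O(m^{0.08}\beta/m^2)$, so likewise
$|Q_{ij}-\E Q_{ij}|\le m^{-1.1}$.

Expand $\E Q_{ij}$ over pairs of outcomes that share $y$. A pair contributes
zero unless its demands meet in a second segment. Two demands of one piece
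depend on linearly independent forms in the $\xi_v$, unless their sites differ
by a fixed \emph{offset}. The possible offsets are the site of the root, when
the root is not in $U$, and the elements of the assigned triple. Call two
pieces close if they have offsets within $2\beta$ of each other. For pieces
that are not close, independent outcomes share a demanding element and a second
segment with probability $O(\beta/(Nm))$. Thus $\E Q_{ij}=o(1/m)$.

By \eqref{eq:spread}, there are $O(m^{1.99})$ close pairs with both roots
outside $U$, and each has $\E Q_{ij}=O(1/m)$. Since the triples are disjoint,
there are $O(\beta m)$ other close pairs, each with $\E Q_{ij}=O(m^{-0.92})$.
Therefore $\sum_{i,j}Q_{ij}=o(m)$. By \eqref{eq:target} and the Cauchy--Schwarz
inequality, the loads exceed $1$ by a total of $o(m)$. Removing $o(m)$ weight
makes all loads at most $1$.

A pair containing a piece has load $O(m^{-0.96})$. For a pair of labels or
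lengths, demands with independent forms contribute $O(m^{0.04}/N)$. Demands at
a fixed offset determine either the triple or the hub outside $U$, and so
contribute $O(m^{-0.01})$.

Apply Lemma~\ref{lem:round}, with one set of edges for each size of piece. The
matched pieces contain all but $O(\eta m)$ triangles of $G_0$, and in Case~2
they carry all but $O(\eta m)$ triangles of $G_2$. The label of a child of
$h\in U$ has type $h$ and equals the label of $h$ plus a matched length. So
these labels are distinct from each other and from all demanding labels. The
demands keep us away from $R$ and $S$, and from $S'$ in Case~3. Finally, drop
the $o(m)$ pieces that use an initial value, a value at most $m^{2/3}$, or one
of the exceptional lengths of Lemma~\ref{lem:G2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix types and coins for which \eqref{eq:counts} and Lemmas~\ref{lem:corner}
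and~\ref{lem:bulk} hold. Carry out the construction of
Section~\ref{sec:setup} and Lemmas~\ref{lem:absorber}, \ref{lem:G2}
and~\ref{lem:bulk}. Let $X$ be the set of unused lengths in $\cD\setminus Y$.
Then $X\subseteq[n]$. Since $|[n]\setminus R|=3t_0+o(m)$, and all but
$O(\eta m)$ elements of $R^*$ are used, we have $|X|=O(\eta m)\le K/L$. Use the
elements of $X$ above $0.3m$ by the second extension of
Lemma~\ref{lem:corner}. This is still available, because no other step has
touched $Z$ or $S_0$.

Call a triangle of $G_1$ \emph{free} if its children and grandchildren are all
unlabelled. All but $4K$ triangles of $G_1$ are free. Choose $k_1$ free
triangles containing a leaf, and postpone one leaf in each. Assign a different
free triangle to each remaining $x\in X$.

Now label all remaining vertices of $G$ from the root down, except for $E$ and
the postponed leaves. Each has at most four labelled neighbours when it is
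reached. The children of the triangle assigned to $x$ get labels $s,s+x$ with
$s\in[0.32m,0.38m]$. Every other vertex gets a label in $[0.4m,0.6m]$ with the
same parity as its parent. Only $O(\kappa m)$ elements of $Z$ and $S_0$ are
ever used. Hence (G0) lets us keep all new labels in $S_0$, and all new lengths
outside $X$ in $Z$.

Every length of $\cD\setminus Y$ is now used. Let $j$ be the number of odd
elements of $Z$ used so far. By the choice of parities,
$j\le4K+O(\eta m)\le k_1$. We claim that $j\equiv k_1\pmod2$. Write
$\operatorname{odd}(\cdot)$ for the number of odd elements of a set, and let
$b$ be the number of odd bases opposite the leaves of $E$. A complete triangle
has an even number of odd lengths, and the edge opposite each postponed leaf is
even. Thus $\operatorname{odd}(\cD\setminus Y)+j\equiv b$. Applying
Lemma~\ref{lem:absorber} to any admissible set gives
$\operatorname{odd}(Y)-k_1\equiv b$. Since $\operatorname{odd}(\cD)$ is even,
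the claim follows.

Label the postponed leaves in $[0.4m,0.6m]$ by (G0). Give exactly $(k_1-j)/2$
of them the parity opposite to that of their parent. The set $Z'$ of used
elements of $Z$ then has $k_1$ odd members. All edges except the $2|E|$ edges
at $E$ now have lengths, so $3t-2|E|=3t-|Y|+|Z'|$. This gives $|Z'|=k_0+k_1$,
and $Z'$ is admissible. Lemma~\ref{lem:absorber} labels $E$ using exactly the
lengths $Y\setminus Z'$.

We have labelled $G$ injectively in $[0,m]$ with length set $\cD$. This
contradicts the choice of $G$ as a counterexample.
\end{proof}

Two remarks are in order. The proof gives no useful value of $t^*$, so Rosa's
conjecture remains open for the finitely many smaller cacti. A proof for every
$t$ would probably need an explicit construction in place of the rounding and
absorption steps.

Also, although a cactus uses only two thirds of the available labels, the
margin in Proposition~\ref{prop:frac} is small, because long edges force many
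vertices towards the ends of the interval. Our table gains this margin by
treating leaves differently from other vertices. It would be interesting to
know for which graphs with larger complete blocks such a table exists.

\medskip
\noindent{\bf Data availability.} This work involves no data sets.

\end{document}
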